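# Uniform bounds on the amplitude and fine structure of beams in spatially nonlocal nonlinear media

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing proofs that nonlocality arrests collapse bound the gradient norm of a beam. In two transverse dimensions this norm does not control the amplitude. We prove that the nonlinear beam differs from the freely diffracting one by a bounded amount, uniformly in the propagation distance and at any power. For smooth input, all transverse derivatives of the field are uniformly bounded too. For the usual nonlocal responses, the peak intensity at large distances is bounded in terms of the power alone.

## I. Introduction

A light beam in a focusing medium raises the refractive index along its own path. In a local Kerr medium this feedback can drive the amplitude to infinity, which is called collapse. In thermal media, atomic vapours and nematic liquid crystals the index change is an average of the intensity over a neighbourhood, and the feedback weakens once the beam is narrower than that neighbourhood [1].

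Królikowski *et al.* [1] showed that the gradient norm of a beam stays bounded whenever the spectrum of the response function is absolutely integrable. They concluded that the amplitude cannot become infinite. In two transverse dimensions, the case of bulk optics, this conclusion needs a further argument. A spike of arbitrary height can have arbitrarily small power and gradient norm, so the conserved quantities do not exclude ever higher spikes as the beam propagates.

In this paper we bound the amplitude itself at all distances. We then treat the derivatives of the field and the peak intensity at large distances. No smallness or symmetry of the beam is assumed.

## II. Model

The envelope $\psi(x,z)$, with $x\in\mathbb R^2$ and $\psi(\cdot,0)=\psi_0$, obeys

$$i\partial_z\psi+\tfrac12\Delta\psi+N\psi=0,\qquad N=R*I,\qquad I=|\psi|^2. \tag{1}$$

The sign of the nonlinearity is included in the response $R$. We take $R$ to be a real, even measure such that, for some $0<\alpha\le1$,

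$$\int(1+|x|)^{1+\alpha}\,|R|(dx)\le\kappa<\infty. \tag{2}$$

This covers the Gaussian, exponential, sech-shaped and generalized Lorentzian responses named in [1]. It also covers the singular $K_0$ response of liquid crystals, the local response $R=\delta$, and mixtures of these with any signs.

The Cauchy problem is locally well posed in $H^1$ by the standard theory [2,3]. It conserves

$$P=\int I\,dx,\qquad H=\tfrac12\|\nabla\psi\|_2^2-\tfrac12W,\qquad\text{where } W=\int NI\,dx. \tag{3}$$

By a *beam* we mean a solution that is continuous in $H^1$ and satisfies

$$\|\psi(z)\|_{H^1}\le A \tag{4}$$

on an interval $[0,Z]$ or on $[0,\infty)$.

Condition (4) is automatic if the Fourier transform $\tilde R(k)$ tends to zero at infinity. Indeed, let $Q(k)$ be any bounded function tending to zero. Use $|\tilde I|\le P$ on a large disc, and Plancherel's theorem with $\|I\|_2^2\le CP\|\nabla|\psi|\|_2^2$ outside it. This gives

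$$\frac1{4\pi^2}\int|Q|\,|\tilde I|^2dk\le\tfrac18\|\nabla|\psi|\|_2^2+C(Q,P). \tag{5}$$

With $Q=\tilde R$, Eqs. (3) and (5) give (4) for all $z\ge0$, with $A=A(P,H,R)$. This applies to every integrable $R$.

With $j=\operatorname{Im}(\bar\psi\nabla\psi)$, the local conservation laws are

$$\partial_zI+\nabla\cdot j=0,\qquad \partial_zj_l+\nabla\cdot\operatorname{Re}(\partial_l\bar\psi\,\nabla\psi)=\tfrac14\partial_l\Delta I+I\partial_lN. \tag{6}$$

They hold weakly for beams, by mollification, since $N\psi\in L^2$. Using the evenness of $R$ and integrating by parts, we find for a smooth weight $a$

$$\int aI\,\partial_lN\,dx=\frac12\int R(dh)\int I(x)\Big\{[a(x)-a(x-h)]\,\partial_lI(x-h)-(I\partial_la)(x-h)\Big\}dx. \tag{7}$$

**Notation.** Constants implied by $\lesssim$ depend only on $A,\kappa,\alpha$ and on any indicated subscripts. They never depend on $Z$. We use the standard Sobolev, Bernstein and Strichartz inequalities [3,4]. In particular $\|\psi\|_p\lesssim_p1$ for $2\le p<\infty$. In a mixed norm $L^pL^q$ the first exponent refers to $z$.

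Let $U(z)=e^{iz\Delta/2}$, and let $\psi_{\rm lin}=U(z)\psi_0$ be the freely diffracting beam. Fix a smooth $\theta$ with $0\le\theta\le1$, equal to 1 on $(-\infty,1]$ and to 0 on $[2,\infty)$. Let $\Pi_{\le M}$ be the Fourier multiplier $\theta(|k|/M)$. For dyadic $M$ put $\Pi_M=\Pi_{\le M}-\Pi_{\le M/2}$. Duhamel's formula reads

$$\Pi_M(\psi-\psi_{\rm lin})(z)=i\int_0^\infty U(\tau)F_M(z-\tau)\,d\tau, \tag{8}$$

where $F_M=\Pi_M(N\psi)$ for $z\ge0$ and $F_M=0$ for $z<0$.

Write $\psi_{\rm lo}=\Pi_{\le M/16}\psi$ and $\psi_{\rm hi}=\psi-\psi_{\rm lo}$. A product of three low-frequency factors is annihilated by $\Pi_M$, so

$$F_M=\Pi_M\Big[\big(R*(\psi_{\rm hi}\bar\psi+\psi_{\rm lo}\bar\psi_{\rm hi})\big)\psi+(R*|\psi_{\rm lo}|^2)\psi_{\rm hi}\Big]. \tag{9}$$

Since $\|\psi_{\rm hi}\|_2\lesssim M^{-1}$, Hölder's inequality and the dispersive estimate give

$$\|F_M\|_1\lesssim\min(M^{-1},\|\psi_{\rm hi}\|_\infty),\qquad \|U(\tau)F_M\|_\infty\lesssim\min(M^2,\tau^{-1})\|F_M\|_1. \tag{10}$$

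For $M,\tau\ge1$, the kernel of $\Pi_MU(\tau)$ satisfies

$$|K_M(x,\tau)|\lesssim\begin{cases}\tau^{-1},&M/8\le|x|/\tau\le8M,\\ \tau^{-2},&\text{otherwise.}\end{cases} \tag{11}$$

The second case follows from two integrations by parts in $k$, as the phase is not stationary.

## III. Beam collapse

The arrest of collapse has so far been established through the bound (4). Ginibre and Velo [2] proved it for a broad class of kernels. In the physical literature it was obtained by Turitsyn [5] for particular responses, by Bang *et al.* [6] for positive spectra, in [1] for absolutely integrable spectra, and by Maucher *et al.* [7] for bounded and weakly singular responses.

Less is known about the amplitude. For integrable defocusing responses, Sohinger [8] proved $\|\psi(z)\|_{H^s}\le C(1+z)^{4s/7+\varepsilon}$ for $s>1$. The Brezis–Gallouët inequality [9] then allows the amplitude to grow like $(\log z)^{1/2}$. Any bound on $H^s$ that grows with $z$ leaves a growing bound on the amplitude by this route. Uniform bounds follow when the beam scatters, as in a local medium below the critical power [10], but solitons do not scatter.

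Bona *et al.* [11] showed, for local nonlinearities and bounded intervals of $z$, that the Duhamel term is smoother than the free wave. Tao obtained long-time regularity of the non-radiating part of a solution, for radial solutions in three dimensions [12] and in dimensions five and higher [13]. There the dispersive decay is integrable, whereas in the plane it is only $1/\tau$. To our knowledge, no uniform amplitude bound was previously available for general planar beams.

**Theorem 1.** *Under (2), every beam satisfies*

$$\sup_z\|\psi(z)-\psi_{\rm lin}(z)\|_\infty\le C(A,\kappa,\alpha). \tag{12}$$

*Moreover, for dyadic $M\ge2$,*

$$\sup_z\|\Pi_M(\psi-\psi_{\rm lin})(z)\|_\infty\lesssim M^{-1}\log M. \tag{13}$$

In particular, for an integrable response satisfying (2), and an input $\psi_0\in H^1$ with integrable spectrum,

$$|\psi(x,z)|\le\frac1{4\pi^2}\int|\tilde\psi_0|\,dk+C(P,H,R)\qquad\text{for all }x\text{ and all }z\ge0. \tag{14}$$

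The difficulty is that, by (10), every dyadic range of $\tau$ could contribute equally to (8). We show that dilute light contributes a convergent sum. Concentrated light, which we call a filament, matters only while it lies in the annulus of (11). A monotonicity formula shows that this happens on a set of bounded measure $d\tau/\tau$.

The proof does not use conservation of $H$. It therefore also applies when $R$ is dilated by a factor depending continuously on $z$, provided (2) holds at each $z$. We use this in Sec. V.

### A. Dilute light

Call $(x,z)$ *$\ell$-dilute* if the power in the disc $B(x,\ell)$ at distance $z$ is at most $\eta$, and *$\ell$-dense* otherwise. Here $\eta=\eta(\kappa)>0$ is a small constant fixed in the next proof. A related separation of concentration points from radiation is used in [13].

**Lemma 1.** *For $\ell\ge1$ and any interval $J$,*

$$\int_J\int_{\ell\text{-dilute}}I^2\,dx\,dz\lesssim1+|J|\,\ell^{-1/8}.$$

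*Proof.* It suffices to treat large $\ell$ and $|J|\le\ell^{1/8}$. Put $d=\ell^{1/2}$. Write $R=R'+R''$, where $R'$ is the restriction of $R$ to $|x|\le d$. The total variation of $R''$ is at most $\kappa/d$. Hence

$$e=|\psi|^2+|\nabla\psi|^2+|\psi|^6+d^2|(R''*I)\psi|^2$$

satisfies $\int e\,dx\lesssim1$.

Let $y$ run over a square lattice of spacing $\ell/4$. The discs $B(y,\ell/4)$ cover the plane. The numbers

$$e_y=|J|^{-1}\int_J\int_{B(y,\ell/2)}e\,dx\,dz$$

satisfy $\sum_ye_y\lesssim1$.

Fix $y$ such that $B(y,\ell/4)\times J$ contains a dilute point $(x_0,z_0)$. The ring $\ell/4\le|x-y|\le\ell/2$ contains $\gtrsim d$ disjoint concentric annuli of width $3d$. One of them, $\mathcal S=\{r-d\le|x-y|\le r+2d\}$, satisfies

$$\int_J\int_{\mathcal S}|\psi|^6\lesssim|J|\,e_y/d.$$

Choose $0\le\chi\le1$, equal to 1 on $B(y,r)$ and to 0 outside $B(y,r+d)$, with $|\nabla\chi|+|\Delta\chi|\lesssim1/d$. Then $w=\chi\psi$ solves

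$$i\partial_zw+\tfrac12\Delta w+(R'*|w|^2)w=E,$$

$$E=\nabla\chi\cdot\nabla\psi+\tfrac12\psi\Delta\chi-(R''*I)w-\big(R'*((1-\chi^2)I)\big)w.$$

The last term involves only values of $\psi$ in $\mathcal S$, and its $L^2$ norm is at most $\kappa\|\psi\|_{L^6(\mathcal S)}^3$. Thus $\epsilon=\|E\|_{L^1(J)L^2}$ obeys

$$\epsilon^2\lesssim|J|^2e_y/d\le\ell^{-1/4}e_y.$$

Since $B(y,\ell/2)\subset B(x_0,\ell)$, we have $\|w(z_0)\|_2^2\le\eta$. On each subinterval of $J$ containing $z_0$, the Strichartz inequality gives

$$\|w\|_{L^4L^4}\le C\big(\|w(z_0)\|_2+\epsilon+\kappa\|w\|_{L^4L^4}^3\big),$$

with $C$ absolute. For $\eta$ small and $\ell$ large, continuity in the subinterval yields $\|w\|_{L^4(J)L^4}\lesssim\|w(z_0)\|_2+\epsilon$.

The potential $R'*|w|^2$ is real, so $\|w(z_0)\|_2\le\|w(z)\|_2+\epsilon$ for every $z\in J$. Averaging over $z$ gives $\|w(z_0)\|_2^2\lesssim e_y$. Therefore

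$$\int_J\int_{B(y,\ell/4)}I^2\lesssim e_y^2\lesssim e_y.$$

Summing over these $y$ proves the lemma. ∎

### B. Motion of filaments

Fix an observation point $(x_*,z_*)$ and look backwards from it by setting

$$u(x,\tau)=\bar\psi(x_*+x,\,z_*-\tau),\qquad0\le\tau\le z_*.$$

This is again a beam. In this subsection and the next, $I$, $j$, $N$ and dense points refer to $u$.

For $2^i\le\tau<2^{i+1}$, $i\ge0$, put $\ell(\tau)=2^{i/2}$. Let $\Omega_\tau$ be the set of $\ell(\tau)$-dense points, and let $q(\tau)=\|u(\tau)\|_{L^4(\mathbb R^2\setminus\Omega_\tau)}$. Lemma 1 bounds the integral of $q^4\,d\tau/\tau$ over the $i$th dyadic interval by $C2^{-i/16}$. Hölder's inequality and summation give

$$\int_T^{z_*}q^p\,\frac{d\tau}\tau\lesssim_pT^{-p/64},\qquad1\le T\le z_*,\quad0<p\le4. \tag{15}$$

The next estimate uses the convex weights of Graf [14], from the many-body scattering theory of Sigal and Soffer [15]. Propagation estimates of this family are applied to nonlinear equations in [16]. Here Lemma 1 allows us to absorb the attractive force, which has the unfavourable sign.

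**Lemma 2.** *There is $M_0=M_0(A,\kappa,\alpha)$ such that, for $M\ge M_0$, any unit vector $\nu$, and $v=\nu\cdot x/\tau$,*

$$\int_1^{z_*}\frac{d\tau}\tau\int_{M/32\le v\le16M}|\nu\cdot\nabla u-ivu|^2\,dx\lesssim M^2. \tag{16}$$

*Proof.* Rotate so that $v=x_1/\tau$. Fix $g\in C_c^\infty(1/64,32)$ with $0\le g\le1$ and $g=1$ on $[1/32,16]$. Define $f$ by $f''(v)=g(v/M)$ and $f=0$ for $v\le0$. Put $\gamma(x,\tau)=f''(v)$ and

$$\Phi(\tau)=\int\big[(f-vf')I+f'j_1\big]dx,\qquad\mathcal K(\tau)=\int\gamma\,|\partial_1u-ivu|^2dx.$$

Since $|f'|\lesssim M$ and $|f-vf'|\lesssim M^2$, we have $|\Phi|\lesssim M^2$. Equations (6) and the identity $|\partial_1u-ivu|^2=|\partial_1u|^2-2vj_1+v^2I$ give

$$\tau\Phi'=\mathcal K-\frac1{4\tau^2}\int f''''I\,dx+\tau\int f'I\,\partial_1N\,dx. \tag{17}$$

The middle term is $O(\tau^{-2})$.

For the last term take $a=f'(x_1/\tau)$ in (7). We have $\tau\partial_1a=\gamma$ and $|\gamma(x)-\gamma(x')|\lesssim\min(1,|x-x'|/\tau)$. Therefore

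$$\tau|a(x)-a(x-h)|+\tau|\partial_1a(x-h)|\lesssim(1+|h|)\big[\gamma(x)+(|h|/\tau)^\alpha\big].$$

Now use (2) and the bounds $\|I\|_3,\|I\|_{3/2},\|\nabla I\|_{3/2}\lesssim1$:

$$\tau\Big|\int f'I\,\partial_1N\,dx\Big|\lesssim\|\gamma I\|_3+\tau^{-\alpha}\lesssim\gamma_*+q^{2/3}+\tau^{-\alpha}.$$

Here $\gamma_*=\sup_{\Omega_\tau}\gamma$, taken to be zero if $\Omega_\tau$ is empty. Outside $\Omega_\tau$ we interpolated $L^6$ between $L^4$ and $L^8$.

To bound $\gamma_*$, let $x\in\Omega_\tau$. On $B=B(x,\ell(\tau))$ we have $\gamma\ge\gamma(x)-C\tau^{-1/2}$. If this lower bound is positive, then $v>M/64$ throughout $B$. For large $M_0$ it follows that

$$\int_B|\partial_1u-ivu|^2\ge\tfrac12(M/64)^2\eta-A^2\gtrsim M^2.$$

In either case $\gamma(x)\lesssim M^{-2}\mathcal K+\tau^{-1/2}$, and so the same bound holds for $\gamma_*$. After increasing $M_0$, Eq. (17) becomes

$$\tau\Phi'\ge\tfrac12\mathcal K-C\big(q^{2/3}+\tau^{-\alpha}+\tau^{-1/2}\big).$$

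Integrate against $d\tau/\tau$ and use (15). ∎

### C. Light emitted far upstream

**Lemma 3.** *For sufficiently large $M_0$ and $T_0$, depending only on $A,\kappa,\alpha$, and for all $M\ge M_0$ and $T\ge T_0$,*

$$\int_T^\infty\big|[U(\tau)F_M(z_*-\tau)](x_*)\big|\,d\tau\lesssim T^{-1/64}+\sup_{|J|=T^{1/4}}\frac1{|J|}\int_J\|F_M\|_1\,dz, \tag{18}$$

*where $J$ ranges over intervals in $(-\infty,z_*]$.*

*Proof.* Call $\tau\in[T,z_*]$ *active* if $\Omega_\tau$ meets the annulus $M/8\le|x|/\tau\le8M$. If $\tau$ is not active, (11) bounds the integrand by a constant times

$$\tau^{-1}\|N\|_{4/3}\,q(\tau)+\tau^{-2}\|Nu\|_1.$$

By (15), these $\tau$ contribute $O(T^{-1/64})$.

Cut $[T,z_*]$ into consecutive blocks of length $T^{1/4}$, the last possibly shorter. Suppose a block contains an active $\tau$. Let $x\in\Omega_\tau$ lie in the annulus, and put $\ell=\ell(\tau)$, so that $(\tau/2)^{1/2}\le\ell\le\tau^{1/2}$.

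Test the continuity equation against a cutoff equal to 1 on $B(x,\ell)$ and supported in $B(x,2\ell)$. At every $\tau'$ in the block, the power in $B(x,2\ell)$ is then at least

$$\eta-CT^{1/4}/\ell\ge\eta/2.$$

For one of the four signed coordinate directions $\nu$ we have $M/12\le\nu\cdot x/\tau\le8M$. For large $T_0$, this implies $M/32\le\nu\cdot x'/\tau'\le16M$ for all $x'\in B(x,2\ell)$ and all $\tau'$ in the block. The inner integral in (16) is therefore at least $\frac14(M/32)^2\eta-A^2\gtrsim M^2$ throughout the block.

Summing (16) over the four directions gives

$$\sum_{\text{blocks containing an active }\tau}\ \int_{\text{block}}\frac{d\tau}\tau\lesssim1.$$

On these blocks we bound the integrand in (18) by $C\tau^{-1}\|F_M\|_1$. Within a block $\tau$ varies by at most a factor of two. Each full block thus contributes at most a constant times its measure $d\tau/\tau$ times the supremum in (18). The last block contributes at most a constant times that supremum. ∎

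### D. The amplitude bound

*Proof of Theorem 1.* For $M\ge M_0$, split (8) at $T=T_0M^{64}$. Equations (10) and (18) give

$$\|\Pi_M(\psi-\psi_{\rm lin})\|_\infty\lesssim M^{-1}\int_0^T\min(M^2,\tau^{-1})\,d\tau+M^{-1}\lesssim M^{-1}\log M.$$

Frequencies below $M_0$ are controlled by the power, through Bernstein's inequality. This proves (13), and summation over $M$ proves (12). ∎

The linear term in (12) cannot be dropped. Take an unbounded, compactly supported $f\in H^1$, for example one equal to $\log\log(1/|x|)$ near the origin. The input $\psi_0=U(-1)f$ is smooth and bounded, with finite $P$ and $H$. By (12), $\psi(1)-f$ is bounded, so the amplitude is unbounded at $z=1$ even for a Gaussian response. This is the dispersive blow-up studied in [11,17]. Theorem 1 shows that it is the only possibility under (2) and (4): *the amplitude is unbounded, at finite or infinite distance, if and only if that of the freely diffracting beam is.*

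The other physical dimensions are easier. On the line, (12) follows from (4). In three dimensions $\|\nabla(N\psi)\|_p\lesssim1$ for $p=1$ and $p=6/5$. The dispersive and Bernstein inequalities then give

$$\|U(\tau)F_M\|_\infty\lesssim M^{-1/2}\min(M^2,\tau^{-1},\tau^{-3/2}).$$

Integrating in $\tau$ and summing over $M$ yields (12) for every finite measure $R$.

## IV. Fine structure of the beam

A beam of bounded amplitude could still develop ever steeper ripples. The Sobolev bounds of [8] allow derivatives to grow like powers of $z$. We now show that, pointwise, they stay bounded.

**Theorem 2.** *Under (2), let $\psi$ be a beam on $[0,\infty)$ with $\psi_0\in H^s$. For every integer $m$ with $0\le m<s-1$,*

$$\sup_{z\ge0}\|\nabla^m\psi(z)\|_\infty\lesssim_{m,s}1+\|\psi_0\|_{H^s},\qquad\limsup_{z\to\infty}\|\nabla^m\psi(z)\|_\infty\lesssim_m1. \tag{19}$$

The range of $m$ is optimal, since the first bound fails at $z=0$ when $m\ge s-1$. The second bound does not involve $\|\psi_0\|_{H^s}$.

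The proof uses a bilinear estimate of the type found by Bourgain [18]. As in Planchon and Vega [19], we derive it from the transport of power. The recursion over frequencies is modelled on Dodson's long-time Strichartz estimates [20].

Throughout this section, $M$ and $L$ are dyadic and large in terms of $A,\kappa,\alpha$ and the positive integers $n,K$ that appear. Intervals $J$ lie in $[0,\infty)$.

### A. Interaction with fast waves

**Lemma 4.** *Let $|J|\le M^n$, and let $\varphi=U(z)f$ with $\tilde f$ supported in $M/2\le|k|\le2M$. Then*

$$\begin{aligned}\|\varphi\|_{L^2(J)L^\infty}^2&\lesssim_n(\log M)\,\|f\|_2^2,\\ \sup_h\int_J\int I(x+h,z)\,|\varphi|^2\,dx\,dz&\lesssim_nM^{-1/2}(\log M)\,\|f\|_2^2.\end{aligned} \tag{20}$$

*Proof.* The first bound follows from the $TT^*$ argument, the kernel bound $C\min(M^2,|\tau|^{-1})$, and Young's inequality in $z$.

For the second we may take $h=0$, since translates of beams are beams. Put $\Lambda=M^{1/2}$. We have $\|I-\Pi_{\le\Lambda}I\|_1\lesssim\Lambda^{-1}\|\nabla I\|_1\lesssim\Lambda^{-1}$, so this part of $I$ is handled by the first bound.

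Use a smooth partition of unity to write $f=\sum f_\xi$ and $\varphi=\sum\varphi_\xi$. Here $\xi\in\Lambda\mathbb Z^2$, $|\xi|$ is comparable to $M$, and $\tilde f_\xi$ is supported within distance $O(\Lambda)$ of $\xi$. The integral $\int(\Pi_{\le\Lambda}I)\varphi_\xi\bar\varphi_{\xi'}\,dx$ vanishes unless $|\xi-\xi'|\lesssim\Lambda$. Also, $|\Pi_{\le\Lambda}I|$ is bounded by a constant times an average of translates of $I$. It therefore suffices to prove

$$\int_J\int I|\varphi_\xi|^2\lesssim_n\frac\Lambda M(\log M)\,\|f_\xi\|_2^2. \tag{21}$$

The $TT^*$ kernel for (21) is $I^{1/2}(x,z)\,K_\xi(x-x',z-z')\,I^{1/2}(x',z')$, where $K_\xi$ is the free propagator with a smooth frequency cutoff of width $O(\Lambda)$ about $\xi$. Scaling and Galilean invariance reduce $K_\xi$ to the free evolution of a fixed Schwartz function. Hence

$$|K_\xi(x,\tau)|\lesssim\frac{\Lambda}{w}\Big(1+\frac{|x-\xi\tau|^2}{w^2}\Big)^{-1},\qquad w=\Lambda^{-1}+\Lambda|\tau|.$$

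By Schur's test with weight $I^{1/2}$, it is enough to bound $\int_J\int|K_\xi(x-x',z-z')|\,I\,dx\,dz$ uniformly in $x'$ and $z'\in J$.

Translate $(x',z')$ to the origin. Put $\nu=\xi/|\xi|$ and $y=(\nu\cdot x-|\xi|z)/w(z)$. The continuity equation gives

$$\frac d{dz}\int I\arctan y\,dx=\int\frac{\nu\cdot j-(|\xi|+yw')I}{w(1+y^2)}\,dx.$$

Since $\|j\|_1\lesssim1$ and $|w'|\le\Lambda$,

$$|\xi|\int_J\int\frac{I\,dx\,dz}{w(1+y^2)}\lesssim1+\int_J\frac{\Lambda\,dz}w\lesssim_n\log M.$$

Multiplying by $\Lambda/|\xi|$ proves (21). ∎

Define $b_M(z)=\sum_{L>M}\|\Pi_L\psi(z)\|_\infty$ for $z\ge0$, and $b_M=0$ for $z<0$. It decreases with $M$. By (10), $\|F_M\|_1\lesssim b_{M/16}$.

**Lemma 5.** *For $|J|\le M^n$ and any $\rho>0$,*

$$\Big\|\int_0^\infty\theta(\tau/\rho)\,U(\tau)(1_JF_M)(z-\tau)\,d\tau\Big\|_{L^2(J)L^\infty}\lesssim_nM^{-1/5}\|b_{M/16}\|_{L^2(J)}. \tag{22}$$

*Proof.* The cutoff has no effect once $\rho\ge|J|$, so assume $\rho\le M^n$. Let $\rho_0$ be the first of $\rho,\rho/2,\rho/4,\dots$ that is at most $M^{-3}$. Write $\theta(\tau/\rho)=\theta(\tau/\rho_0)+\sigma(\tau)$. By (10) and Young's inequality, the first term contributes $O(M^{-1}\|b_{M/16}\|_{L^2(J)})$.

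The function $\sigma$ is a sum of $O_n(\log M)$ dilates of $\theta(\tau)-\theta(2\tau)$. It vanishes for $\tau\le0$, and $\sigma(\tau)=\int\hat\sigma(\omega)e^{i\omega\tau}d\omega$ with $\|\hat\sigma\|_1\lesssim_n\log M$. Its contribution is

$$\int\hat\sigma(\omega)e^{i\omega z}U(z)f_\omega\,d\omega,\qquad f_\omega=\int_Je^{-i\omega z'}U(-z')F_M(z')\,dz'.$$

To estimate $f_\omega$, pair it with $f\in L^2$ and put $\varphi=U(z')\Pi_Mf$. Up to conjugation, the bracket in (9) is a superposition, of bounded total weight, of products of one translate of $\psi_{\rm hi}$ and two translates of $\psi$. Place $\psi_{\rm hi}$ in $L^2L^\infty$, one factor $\psi$ in $L^\infty L^2$, and the product of the other with $\varphi$ in $L^2L^2$. The second bound in (20) gives

$$\|f_\omega\|_2\lesssim_nM^{-1/4}(\log M)^{1/2}\|b_{M/16}\|_{L^2(J)}.$$

Now apply the first bound in (20), and use $M^{-1/4}\log^2M\lesssim M^{-1/5}$. ∎

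### B. From averages to pointwise bounds

*Proof of Theorem 2.* **Step 1: long averages.** We claim that

$$\|b_M\|_{L^2(J)}\lesssim_n1\qquad\text{if }|J|\le M^n. \tag{23}$$

Equations (13) and (20) give the preliminary bound $C_n(1+|J|^{1/2})$. Write Duhamel's formula from the left endpoint of $J$, where $\|\Pi_L\psi\|_2\lesssim L^{-1}$. Applying (20) and (22) and summing over $L>M$, we get

$$\|b_M\|_{L^2(J)}\lesssim_n1+M^{-1/5}\|b_{M/16}\|_{L^2(J)}.$$

For large $M$ we have $M^n\le(16^{-3n}M)^{n+1}$, so this inequality can be iterated $3n$ times. The preliminary bound then gives $C_n\big(1+M^{-3n/5}M^{n/2}\big)$, which proves (23).

**Step 2: the distant part of (8).** Fix $K$ and put $T_L=L^{64K}$. By (23) and the Cauchy–Schwarz inequality, the average of $\|F_L\|_1$ over any interval of length $T_L^{1/4}$ is $O_K(L^{-8K})$. Lemma 3 gives

$$\sup_{x,z}\int_{T_L}^\infty\big|[U(\tau)F_L(z-\tau)](x)\big|\,d\tau\lesssim_KL^{-K}. \tag{24}$$

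**Step 3: shortening the average.** Define

$$\beta(M,\rho)=\sup_z\Big(\frac1\rho\int_{z-\rho}^zb_M^2\Big)^{1/2},\qquad\mu(M)=\sup_z\sum_{L>M}\|\Pi_L\psi_{\rm lin}(z)\|_\infty.$$

We claim that, for $M^{-3}\le\rho\le\rho'\le\min(M^{2/5}\rho,M^{3K})$,

$$\beta(M,\rho)\lesssim_K\mu(M)+M^{-K}+(\log M)^2\,\beta(M/16,\rho'). \tag{25}$$

For each $L>M$, split (8) with the cutoff $\theta(\tau/\rho')$. On $[z-\rho,z]$, the part containing the cutoff involves $F_L$ only on $[z-3\rho',z]$. By (22), its root mean square is at most

$$C_KL^{-1/5}(\rho'/\rho)^{1/2}\beta(M/16,\rho').$$

These terms sum to $O_K(\beta(M/16,\rho'))$.

In the other part $\tau\ge\rho'$. The range $\tau\ge T_L$ is covered by (24). Cut the remaining range into intervals of length $\rho'$. By (10), it contributes at most

$$C_K(\log L)\min\{\beta(M/16,\rho'),\,L^{-1}\}.$$

Use the first entry for $L\le M^{2K}$ and the second for larger $L$. This proves (25).

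Cutting $0\le\tau\le T_M$ into intervals of length $M^{-2}$, we obtain in the same way from (8), (10) and (24)

$$\sup_z\|\Pi_M\psi\|_\infty\lesssim_K\mu(M/2)+M^{-K}+(\log M)\,\beta(M/16,M^{-2}). \tag{26}$$

Apply (25) along the pairs $(16^{-i-1}M,\ M^{i/4-2})$ for $i=0,\dots,8K+8$. The last averaging length is $M^{2K}$, and there $\beta\lesssim_KM^{-K}$ by (23). With $c_K=16^{-8K-9}$, we conclude that

$$\sup_z\|\Pi_M\psi\|_\infty\lesssim_K(\log M)^{16K+17}\big[\mu(c_KM)+M^{-K}\big]. \tag{27}$$

**Step 4: summation.** Bernstein's inequality gives $\mu(M)\lesssim_sM^{1-s}\|\psi_0\|_{H^s}$. Take $K=m+1$, multiply (27) by $M^m$, and sum. Low frequencies are again controlled by the power. This proves the first bound in (19).

For fixed $M$, the terms estimated by $\beta$ in (25) and (26) involve $b_{M/16}$ only within a bounded distance of $z$. Hence (25)–(27) remain true when every supremum over $z$ is replaced by $\limsup_{z\to\infty}$. With that replacement $\mu=0$, by dominated convergence, because $\|\Pi_L\psi_{\rm lin}(z)\|_\infty\to0$ for each $L$. Sum over $M$ once more, using the original (27) as a summable majorant. This gives the second bound in (19). ∎

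## V. Peak intensity at large distances

The constants above depend on the Hamiltonian, which can be arbitrarily large at fixed power. It was argued on physical grounds in [1] that the final width of a beam is set by the range of the response. This suggests that the eventual peak intensity should have a bound independent of $H$. We prove such a bound by combining Theorem 1 with the pseudoconformal law [2] and Talanov's lens transformation [21].

**Theorem 3.** *Assume (2), and let $\tilde R(k)$ and $k\cdot\nabla\tilde R(k)$ tend to zero at infinity. If $\psi_0\in H^1$, $|x|\psi_0\in L^2$ and $\tilde\psi_0\in L^1$, then*

$$\limsup_{z\to\infty}\|\psi(z)\|_\infty\le C(P,R). \tag{28}$$

The spectral conditions hold whenever $R$ and $x\cdot\nabla R$ are integrable. This includes all the nonlocal examples listed in Sec. II.

*Proof.* In this proof $C$ denotes constants depending only on $P$ and $R$. The solution is a global beam by (5). The usual truncation argument [3] shows that $x\psi$ is continuous in $L^2$ and justifies the weights $|x|^2$ and $x_l$ in (6) and (7). With $X=\int|x|^2I\,dx$, these equations give

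$$X'=2\int x\cdot j\,dx,\qquad\frac d{dz}\int x\cdot j\,dx=2H+S,\qquad S=-\frac1{8\pi^2}\int(k\cdot\nabla\tilde R)\,|\tilde I|^2dk.$$

Put $G=\|(\nabla-ix/z)\psi\|_2$. The quantity

$$z^2(G^2-W)=2Hz^2-2z\int x\cdot j\,dx+X$$

has derivative $-2zS$. Therefore

$$G^2=W+\frac{X(0)}{z^2}-\frac2{z^2}\int_0^zz'S(z')\,dz'.$$

Applying (5) to $W$ and $S$ gives

$$\limsup_{z\to\infty}G^2\le\tfrac14\limsup_{z\to\infty}\|\nabla|\psi|\|_2^2+C.$$

The right side is finite by (4), and $\|\nabla|\psi|\|_2\le G$. Hence

$$\limsup_{z\to\infty}G(z)\le C. \tag{29}$$

Let $z_*$ be large. For $z_*/2\le z\le z_*$ define $\phi$ by

$$\psi(x,z)=\lambda\,e^{i|x|^2/2z}\,\phi(\lambda x,\zeta),\qquad\lambda=z_*/z\in[1,2],\qquad\zeta=2z_*-z_*^2/z.$$

Direct differentiation gives

$$(i\partial_z+\tfrac12\Delta)\psi=\lambda^3e^{i|x|^2/2z}(i\partial_\zeta+\tfrac12\Delta)\phi.$$

Thus free waves correspond to free waves, and $\phi$ solves (1) with $R$ replaced by its image under $x\mapsto\lambda x$. This response satisfies (2) with $4\kappa$ in place of $\kappa$. Moreover $\|\phi\|_2^2=P$ and $\|\nabla\phi\|_2=G/\lambda\le C$.

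Apply Theorem 1 to $\phi$, in the form with a varying dilation, and transform back at $z=z_*$. We obtain

$$\|\psi(z_*)-U(z_*/2)\psi(z_*/2)\|_\infty\le C.$$

For the first half of the path, the dispersive estimate gives

$$\|U(z_*/2)\psi(z_*/2)-\psi_{\rm lin}(z_*)\|_\infty\le\frac1{\pi z_*}\int_0^{z_*/2}\|N\psi\|_1\,dz.$$

By the Gagliardo–Nirenberg inequality, $\|N\psi\|_1\le\kappa\|\psi\|_3^3\le C\|\nabla|\psi|\|_2$. By (4) and (29), the upper limit of the right side is at most $C$.

Finally, $\|\psi_{\rm lin}(z_*)\|_\infty\to0$, as one sees by approximating $\tilde\psi_0$ in $L^1$ by Schwartz functions. This proves (28). ∎

## VI. Conclusions

We have strengthened the arrest of collapse from a bound on the gradient norm to pointwise bounds that hold at all distances. The nonlinearity changes the freely diffracting field by a bounded amount. Smooth beams keep all their transverse derivatives uniformly bounded. For the usual nonlocal responses, the eventual peak intensity is bounded in terms of the power and the medium.

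Theorems 1 and 2 also apply to local and mixed Kerr media whenever the gradient norm stays bounded. In particular, they apply to every $H^1$-bounded solution of the focusing cubic Schrödinger equation in the plane.

The argument needs the mild decay condition (2), which the gradient bound of [1] does not. Responses with tails as slow as $|x|^{-3}$ are therefore not covered. We have not optimized the constants, and we do not claim uniform bounds on the integrated norms $\|\psi\|_{H^s}$ for $s>1$.

## References

1. W. Królikowski, O. Bang, N. I. Nikolov, D. Neshev, J. Wyller, J. J. Rasmussen and D. Edmundson, J. Opt. B **6**, S288 (2004); arXiv:nlin/0402040.
2. J. Ginibre and G. Velo, Math. Z. **170**, 109 (1980).
3. T. Cazenave, *Semilinear Schrödinger Equations* (AMS, 2003).
4. T. Tao, *Nonlinear Dispersive Equations: Local and Global Analysis* (AMS, 2006).
5. S. K. Turitsyn, Theor. Math. Phys. **64**, 797 (1985).
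6. O. Bang, W. Królikowski, J. Wyller and J. J. Rasmussen, Phys. Rev. E **66**, 046619 (2002).
7. F. Maucher, S. Skupin and W. Królikowski, Nonlinearity **24**, 1987 (2011); arXiv:1008.1891.
8. V. Sohinger, *Bounds on the growth of high Sobolev norms of solutions to 2D Hartree equations*, arXiv:1003.5709.
9. H. Brezis and T. Gallouët, Nonlinear Anal. **4**, 677 (1980).
10. B. Dodson, Adv. Math. **285**, 1589 (2015).
11. J. L. Bona, G. Ponce, J.-C. Saut and C. Sparber, J. Math. Pures Appl. **102**, 782 (2014); arXiv:1309.5023.
12. T. Tao, Dyn. Partial Differ. Equ. **1**, 1 (2004).
13. T. Tao, Dyn. Partial Differ. Equ. **4**, 1 (2007); arXiv:math/0611402.
14. G. M. Graf, Commun. Math. Phys. **132**, 73 (1990).
15. I. M. Sigal and A. Soffer, Ann. of Math. **126**, 35 (1987).
16. B. Liu and A. Soffer, *The large time asymptotics of nonlinear multichannel Schrödinger equations*, arXiv:2501.07732.
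17. J. L. Bona and J.-C. Saut, Chin. Ann. Math. Ser. B **31**, 793 (2010).
18. J. Bourgain, Int. Math. Res. Not. **1998**, 253 (1998).
19. F. Planchon and L. Vega, Ann. Sci. Éc. Norm. Supér. **42**, 261 (2009).
20. B. Dodson, J. Amer. Math. Soc. **25**, 429 (2012).
21. V. I. Talanov, JETP Lett. **11**, 199 (1970).
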